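\documentclass[aps,prd,amsmath,amssymb,reprint,nofootinbib]{revtex4-1}
\usepackage{hyperref}

\begin{document}

\title{Lukewarm inflation and the Planck-scale QCD axion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a late stage of warm inflation, at temperatures of $10$--$14$ MeV, allows a QCD axion with a Planckian decay constant to be the dark matter while a pre-existing baryon asymmetry is diluted to its observed value. We reach $f_a=M_P=2.4\times10^{18}$ GeV for an initial angle $\theta_i=1$, and $f_a=10^{18}$ GeV for $\theta_i=\pi/\sqrt3$, a hundred times more than the original lukewarm inflation scenario. The result rests on analytic bounds on the axion-to-baryon ratio that include the axion's own gravity. For a harmonic potential they also show that no expansion history with a conserved baryon number can accommodate $f_a\theta_i>3.5\,M_P$. Friction is supplied by three dark photons of mass 40 MeV, which heat the Standard Model plasma directly. The model leaves no dark radiation and can be tested in searches for $e^+e^-$ resonances.
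\end{abstract}

\maketitle

\section{Introduction}

Big Bang Nucleosynthesis (BBN) shows that the universe was radiation dominated at temperatures of a few MeV, and the CMB points to a much earlier period of inflation. Little is known about the interval between the two, although it sets the abundance of most dark matter candidates.

The QCD axion \cite{PQ} is a prominent example. With a standard thermal history and an initial misalignment angle $\theta_i\sim1$, it is overproduced when its decay constant $f_a$ exceeds about $10^{12}$ GeV \cite{misalignment}. One remedy is to drive the angle towards zero during primordial inflation, through an early phase of strong QCD \cite{strongQCD} or a very long inflation at a low scale \cite{lowscale}. This can work for arbitrarily large $f_a$, at the price of special requirements on the primordial epoch. The other remedy, which concerns us here, keeps $\theta_i\sim1$ and dilutes the axion once it oscillates \cite{ST}.

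Late-decaying particles allow $f_a\lesssim10^{15}$ GeV \cite{KMY}. Davoudiasl, Hooper and McDermott \cite{DHM} argued qualitatively that a short late inflation could accommodate GUT- or even Planck-scale axions. Hoof and Jaeckel \cite{HJ} computed the dilution for a parametrized second inflation, treating the axion as a spectator, which they find is guaranteed up to a few times $10^{17}$ GeV. Recently Ferraz, Torres Manso and Rosa \cite{FTR} gave a particle physics realization, called lukewarm inflation, in which the second stage is warm \cite{Berera}. It reaches $f_a=10^{16}$ GeV for $\theta_i=\pi/\sqrt3$ and also dilutes a large initial baryon asymmetry to the measured value. Its reach is limited by the right-handed neutrinos in its bath, which must be heavier than about 100 MeV to decay before BBN.

A realization at the Planck scale meets four difficulties:
(i) the entropy must be released at energy densities below about $(100\ \mathrm{MeV})^4$ and reach the Standard Model before BBN;
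(ii) the axion carries a sizeable fraction of the total energy when it starts to oscillate;
(iii) the baryon asymmetry has to survive;
(iv) as Ghoshal and Strumia \cite{GS} have stressed for the Warm Little Inflaton \cite{WLI}, on which Ref.~\cite{FTR} is based, the usual friction coefficient applies only if the bath relaxes faster than its masses oscillate.

In this work we address all four. The first step is to study the ratio of axions to baryons, which is insensitive to later entropy production and can be bounded on both sides without solving for the expansion. The second is a new lukewarm sector, whose bath is the Standard Model plasma together with three dark photons. We obtain the observed dark matter and baryon densities for $f_a=10^{18}$ GeV at $\theta_i=\pi/\sqrt3$, and for $f_a$ equal to the reduced Planck mass $M_P$ at $\theta_i=1$. The latter is within a factor of $3.5$ of a ceiling that we derive for any dilution mechanism acting after baryogenesis.

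Section \ref{sec:axion} contains the bounds, which are exact consequences of the homogeneous field equations under the assumptions stated there. Section \ref{sec:model} presents the model and its dissipation coefficient. Section \ref{sec:dyn} follows the evolution in the slow-roll approximation, and Section \ref{sec:obs} discusses tests. We conclude in Section \ref{sec:concl}. All our numbers are evaluations of closed formulas.

\section{Axion cosmology}\label{sec:axion}

Well below the QCD scale, the potential of the axion angle $\theta$ is $\chi w(\theta)/2$, where $\chi=m_a^2f_a^2=3.25\times10^{-5}$ GeV$^4$ and \cite{GdC}
\begin{equation}\label{eq:w}
w=\frac{8}{\zeta}\left[1-\sqrt{1-\zeta\sin^2(\theta/2)}\right],
\end{equation}
with $\zeta=4m_um_d/(m_u+m_d)^2\simeq0.877$. It obeys $w\le\theta^2$ and $D\equiv w-\theta w_\theta/2\ge0$. We measure its anharmonicity on $|\theta|\le\theta_i$ by two numbers,
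\begin{equation}
k=\min\frac{w}{\theta^2},\qquad d=w_i\max\frac{D}{w^2},
\end{equation}
where $w_i=w(\theta_i)$. A harmonic potential has $k=1$ and $d=0$.

We use the time $\tau=m_at$, denote $d/d\tau$ by a prime, and measure densities in units of $\rho_*=\frac43m_a^2M_P^2$:
\begin{equation}
h^2=\left(\frac{3H}{2m_a}\right)^2=\frac{\rho}{\rho_*},\quad P=\frac{p}{\rho_*},\quad X=\frac{\rho_B}{\rho_*}.
\end{equation}
Here $\rho$ and $p$ are the total density and pressure, axion included, and $\rho_B=m_Nn_B\propto a^{-3}$ is the rest energy of the net baryon number. The equations of motion are $(\ln a^3)'=2h$ and
\begin{equation}\label{eq:eom}
\theta''+2h\theta'+\tfrac12\mu w_\theta=0,\qquad h'=-(h^2+P).
\end{equation}
The factor $0\le\mu\le1$ describes the suppression of the potential in the plasma and is taken to be non-decreasing. The field starts at rest at $\theta_i>0$. Since $\theta'^2/\mu+w$ cannot grow,
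\begin{equation}\label{eq:E}
E\equiv\theta'^2+w\le w_i .
\end{equation}

We assume that everything other than $\rho_B$ has non-negative energy and satisfies the null energy condition. Then $h^2-X$ is non-negative and non-increasing, and $h'\le-X$. The quantity of interest is
\begin{equation}
R\equiv\frac{\Omega_a}{\Omega_B}=\lim_{h\to0}\frac{bE}{X},\qquad b=\frac{3f_a^2}{8M_P^2},
\end{equation}
and the axion is all of the dark matter if $R=5.4$ \cite{Planck}.

Both bounds use a property of the overdamped stage, $h\ge1$. The variable $r=-\theta'/\theta$ starts at zero and obeys
\begin{equation}\label{eq:ric}
r'=\frac{\mu w_\theta}{2\theta}-2hr+r^2\le1-2hr+r^2 .
\end{equation}
The smaller root of the right-hand side grows as $h$ falls, so $r$ cannot overtake it:
\begin{equation}\label{eq:r}
0\le r\le h-\sqrt{h^2-1}\le1\qquad(h\ge1).
\end{equation}

\subsection{Upper bound on the abundance}

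Let $t_0$ be a time after which $\mu=1$. Let $t_1$ be the later of $t_0$ and the time at which $h=1$. Suppose there is a number $y_0<k$ such that
\begin{equation}\label{eq:cond}
(h^2-X)_{t_1}\le y_0,\qquad P\ge-y_0\ \ \text{for}\ t_0\le t\le t_1 .
\end{equation}
Define $\sigma=1-y_0/k$ and $\lambda=d/\sigma$, and assume $\lambda<1$.

For a function $0\le y(\tau)\le y_0$, to be chosen below, consider
\begin{equation}\label{eq:J}
J=a^3\left(\Pi^2+w-y\theta^2\right),\qquad\Pi=\theta'+h\theta .
\end{equation}
It satisfies $J\ge a^3(\Pi^2+\sigma w)$ and tends to the comoving energy $a^3E$ when $h,y\to0$. From Eq.~\eqref{eq:eom} we have $\Pi'=-h\Pi-w_\theta/2-P\theta$, and hence
\begin{equation}\label{eq:Jp}
J'=a^3\left[2hD-2(P+y)\theta\Pi-y'\theta^2\right].
\end{equation}
We first bound the contribution of the last two terms to $\ln J$, in three steps.

Between $t_0$ and $t_1$ we set $y=y_0$. Then $\theta\Pi=(h-r)\theta^2\ge0$ and $P+y\ge0$, so the contribution is not positive.

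At $t_1$ we lower $y$ from $y_0$ to $h^2-X$. Because $J\ge a^3(k-y)\theta^2$, this gives
\begin{equation}\label{eq:step}
d\ln J\le\frac{|dy|}{k-y}\le\frac{|d\sqrt y|}{\sqrt k-\sqrt y}\equiv d\Phi .
\end{equation}

After $t_1$ we keep $y=h^2-X$. Then $y'=-2h(P+y)\le0$, and the two terms combine into $a^3(y'/h)\theta\theta'$. This is positive only when $\theta\theta'<0$, in which case
\begin{align}
J/a^3&\ge\theta'^2+2h\theta\theta'+(k+X)\theta^2\nonumber\\
&\ge2|\theta\theta'|\left(\sqrt{k+X}-h\right).
\end{align}
Moreover,
\begin{equation}
h\left(\sqrt{k+X}-h\right)=\frac{k-y}{1+\sqrt{\frac{k+X}{y+X}}}\ge\sqrt y\left(\sqrt k-\sqrt y\right),
\end{equation}
so the contribution is again at most $d\Phi$. As $y$ decreases from $y_0$ to zero, $\int d\Phi=-\ln(1-\sqrt{y_0/k})$, however long this takes.

It remains to include the anharmonic term. Let $z=\sigma w_ia^3/J$ and $g(z)=\min(z,1/z)$. Since $w\le w_i$ and $w\le J/\sigma a^3=w_i/z$, we have $a^3D/J\le\lambda g$. Thus $d\ln J\le\lambda g\,d\ln a^3+d\Phi$. Substituting $d\ln a^3=d\ln z+d\ln J$ gives
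\begin{equation}
d\ln J\le\frac{\lambda g}{1-\lambda g}\,d\ln z+\frac{d\Phi}{1-\lambda}.
\end{equation}
The first term is the differential of an increasing function of $z$, whose total range on $0<z<\infty$ is $-2\ln(1-\lambda)$.

Finally we need $J(t_0)$. If $X_0\equiv X(t_0)\ge1/2$, the field has not crossed zero by $t_0$. Indeed, the time spent with $h<1$ before $t_0$ is at most $(1-\sqrt{X_0})/X_0<\pi/4$, which is too short for $r$ to diverge from $r\le1$ under $r'\le1+r^2$. Therefore $\theta\theta'\le0$ at $t_0$, and $J/a^3\le w_i+(h_0^2-y_0)\theta_i^2$, where $h_0^2\ge y_0$ is any upper bound on $h^2(t_0)$. Collecting the factors, we obtain
\begin{equation}\label{eq:upper}
R\le\frac{b}{X_0}\,\frac{w_i+(h_0^2-y_0)\theta_i^2}{(1-\lambda)^2\left(1-\sqrt{y_0/k}\right)^{1/(1-\lambda)}} .
\end{equation}
For $X_0<1/2$ the same bound holds with $h_0w_i/\sqrt k\ge2h_0|\theta\theta'|$ added to the numerator. Equation \eqref{eq:upper} allows for any amount of subsequent inflation, and for periods in which the axion dominates.

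A small in-medium effect after $t_0$, of the form $1-\mu\le\nu X/X_0$, is easily included. It adds $a^3(1-\mu)w_\theta\Pi\le(1-\mu)J/\sqrt\sigma$ to Eq.~\eqref{eq:Jp}, where we used $|w_\theta|\le2\sqrt w$. Since $\int X\,d\tau\le h_0$, the bound is multiplied by
\begin{equation}\label{eq:medium}
\exp\left[\frac{\nu h_0}{X_0\sqrt\sigma\,(1-\lambda)}\right].
\end{equation}

\subsection{A ceiling on the decay constant}

We now ask how far any dilution mechanism could go. We take $w=\theta^2$, which is accurate to 3\% for $\theta_i\le1$, and assume that the baryon number is in place before the axion starts to move. Let $q=b\theta^2$, and suppose that its initial value $\beta=b\theta_i^2$ exceeds 2.

The total density is at least the baryon rest energy plus the vacuum energy at fixed $\theta$, so $h^2\ge X+q$. This also holds when $\mu<1$, since a plasma that suppresses the potential carries more energy than it removes. For such large $f_a$, $h<1$ corresponds to densities of order $\chi$ or below, and there we set $\mu=1$.

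Equation \eqref{eq:r} implies $h\ge(2h^2-1)r\ge(2X+2q-1)r$. With $X'=-2hX$ and $q'=-2rq$, it follows that
\begin{equation}
\left(\frac{e^{2q}}{qX}\right)'=\frac{2e^{2q}}{qX}\left[h-(2q-1)r\right]\ge-\frac{2e^{2q}}{q^2}\,q' .
\end{equation}
Integrating from $q=\beta$ down to $q=2$, and using $q^{-2}\ge\beta^{-2}$, we find
\begin{equation}
\left.\frac qX\right|_{q=2}\ge\frac{4\left(e^{2\beta-4}-1\right)}{\beta^2}.
\end{equation}
At that moment $h\ge\sqrt2$, so $r\le\sqrt2-1$ and $(\theta+\theta')^2\ge(2-\sqrt2)^2\theta^2$.

For the rest of the overdamped stage $a^3(\theta+\theta')^2$ cannot decrease, because
\begin{equation}
\left[a^{3/2}(\theta+\theta')\right]'=a^{3/2}\left[(h-1)(\theta-\theta')+(1-\mu)\theta\right]
\end{equation}
is non-negative. At $h=1$ this quantity equals $a^3L$, with $L=\theta'^2+2h\theta\theta'+\theta^2$. Afterwards $(a^3L)'=2a^3h'\theta\theta'$, and $2\theta\theta'\le L/(1+h)$ gives $d\ln(a^3L)\ge dh/(1+h)$. Hence $a^3L$ falls by at most a factor of two as $h$ goes from 1 to 0, where $L\to E$. We conclude that
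\begin{equation}\label{eq:lower}
R\ge2\left(2-\sqrt2\right)^2\,\frac{e^{2\beta-4}-1}{\beta^2}.
\end{equation}
The right-hand side increases with $\beta$ and reaches $5.4$ at $\beta=4.55$, so that
\begin{equation}\label{eq:ceiling}
f_a\theta_i<3.5\,M_P .
\end{equation}
An axion with a larger excursion drives its own inflation, diluting the baryons before it starts to redshift. No later entropy release can undo this.

\section{Lukewarm inflation model}\label{sec:model}

For $f_a=M_P$ one has $\rho_*=4.33\times10^{-5}$ GeV$^4$, and Eq.~\eqref{eq:upper} calls for an inflaton energy below about $10^{-5}$ GeV$^4$. We therefore need friction at temperatures near 10 MeV, from particles that decay promptly into the Standard Model.

We introduce three dark photons $A_j$ with Stueckelberg masses, each mixing kinetically with the photon \cite{Holdom}:
\begin{align}
\mathcal L&\supset\sum_{j=1}^3\left[-\tfrac14F_j^2-\tfrac{\varepsilon}{2}F_j\!\cdot\!F+\tfrac12m_j^2A_j^2\right]-V(\phi),\\
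m_j^2&=m_D^2\left[1+\delta\cos\left(\frac{\phi}{M}+\vartheta+\frac{2\pi j}{3}\right)\right],\\
V&=\Lambda^3\left(\sqrt{\phi^2+M^2}-M\right).
\end{align}
Here $\vartheta$ is a generic phase, so that the masses are not degenerate in the vacuum. The interactions are invariant under a cyclic permutation of the $A_j$ combined with a shift of $\phi$ by $2\pi M/3$. For $|\phi|\gg M$ this shift changes $V$ only by a constant.

Periodically modulated masses come from the Warm Little Inflaton \cite{WLI}. Protection of a scalar potential by a $\mathbb Z_N$ symmetry is developed in Ref.~\cite{Hook} and is applied to warm inflation with fermions in Ref.~\cite{GS}. The potential is that of axion monodromy \cite{MSW}. What is specific to our setup is that the modulated particles are themselves the portal to the Standard Model, and that their modulation is weak. Our benchmark is
\begin{gather}
m_D=40\ \mathrm{MeV},\quad\varepsilon=2.5\times10^{-4},\quad\delta=2\times10^{-3},\nonumber\\
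M=4.9\times10^8\ \mathrm{GeV},\quad\Lambda=11\ \mathrm{eV}.\label{eq:bench}
\end{gather}
Each dark photon decays into $e^+e^-$ with width $\Gamma=\alpha\varepsilon^2m_D/3=6.1\times10^{-12}$ GeV, about ten orders of magnitude above the Hubble rate.

Friction arises because the occupation numbers lag behind the changing masses \cite{HS}. Under decays and inverse decays, a mode of energy $\omega$ and polarization $\ell$ obeys $\dot n=-\Gamma_\ell(n-n_{\rm eq})$, with
\begin{equation}
\Gamma_\ell=\Gamma\,\frac{m_D}{\omega}\left\langle\frac{\sinh(\omega/2T)}{\cosh(\omega/2T)+\cosh(pu/2T)}\right\rangle_{\!\ell}.
\end{equation}
The bracket is the Pauli factor of the pair, averaged over the cosine $u$ of the decay angle. For slowly varying masses the lag is $n-n_{\rm eq}=n_{\rm eq}(1+n_{\rm eq})\dot\omega/T\Gamma_\ell$. Inserting it in the force on the inflaton gives a term $\Upsilon\dot\phi$, with
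\begin{equation}
\Upsilon=\sum_{j,\ell}\left(\frac{\partial m_j^2}{\partial\phi}\right)^2\int\!\frac{d^3p}{(2\pi)^3}\,\frac{n_{\rm eq}(1+n_{\rm eq})}{4\omega^2T\,\Gamma_\ell}.
\end{equation}
To leading order in $\delta$, the sum over $j$ gives $3\delta^2m_D^4/2M^2$ for any $\phi$. In terms of $x=m_D/T$,
\begin{equation}\label{eq:Ups}
\Upsilon=\Upsilon_0K_1(x)B(x),\qquad\Upsilon_0=\frac{9\,\delta^2m_D^4}{16\pi^2M^2\Gamma},
\end{equation}
where $K_1$ is a modified Bessel function and $\Upsilon_0=4.0\times10^{-19}$ GeV for the benchmark.

The factor $B\ge1$ accounts for quantum statistics. To bound it from above we apply Jensen's inequality to the angular average, and use the fact that the decay is isotropic after summing over $\ell$. Bounding $e^{-\omega/T}$ by $e^{-x}$ in the correction terms leaves a Lorentz-invariant integral of $e^{-(3\omega-pu)/2T}$, and we find
\begin{equation}\label{eq:B}
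1\le B\le\frac{1+e^{-x}+\sqrt2\,K_1(\sqrt2x)/K_1(x)}{(1-e^{-x})^3}.
\end{equation}
We will need only $B\ge1$ and $B(3.3)\le1.49$.

We now check the conditions raised in Ref.~\cite{GS}. First, the masses must oscillate slowly compared with the relaxation rate. We find below that $\Upsilon>6.2\times10^{-21}$ GeV during slow roll, so that
\begin{equation}
\Omega\equiv|\dot\phi|/M\le\Lambda^3/\Upsilon M\lesssim0.07\,\Gamma .
\end{equation}

Second, species that share a bath can be treated independently only if they are well separated in mass. The splittings of $m_j^2$, of order $\delta\,m_D^2$, exceed the mixing terms, of order $\varepsilon^2m_D^2$, except within a phase $\varepsilon^2/\delta\simeq3\times10^{-5}$ of a level crossing. A crossing lasts much less than $1/\Gamma$, and disturbs the lag for a fraction $\mathcal O(\Omega/\Gamma)$ of a cycle. Together with $\mathcal O(\alpha)$ scattering corrections, this limits the accuracy of Eq.~\eqref{eq:Ups} to roughly 10\%. A change in its normalization can be absorbed in $M$.

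Third, corrections to the potential must not trap the inflaton. Expanding the one-loop free energy $\sum_j\mathcal F(m_j^2)$ in $\delta$, the first two orders, which contain all the divergences, are independent of $\phi$. The third derivative is a convergent sum over the Matsubara frequencies $\omega_n=2\pi nT$:
\begin{equation}
\frac{d^3\mathcal F}{d(m_D^2)^3}=\sum_n\frac{3T}{32\pi(m_D^2+\omega_n^2)^{3/2}}\le\frac{3(1+\pi/x)}{32\pi^2m_D^2}.
\end{equation}
The vacuum and thermal corrections, including the bosonic zero mode, thus amount to $W\cos(3\phi/M+3\vartheta)$ with
\begin{equation}
W\le\frac{3\,\delta^3m_D^4}{256\pi^2}\left(1+\frac\pi x\right).
\end{equation}
The resulting force is at most $0.47\Lambda^3$ for $T\le40$ MeV, and at most $0.24\Lambda^3$ for $T\le14.3$ MeV. In the latter range a stationary point requires $|\phi|<0.25M$, where the total potential is convex, so the minimum is unique. During slow roll $W/\dot\phi^2\lesssim10^{-7}$, and the oscillating force averages out.

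\section{Lukewarm inflation dynamics}\label{sec:dyn}

The inflaton and the entropy density $s$ of the plasma evolve according to
\begin{align}
&\ddot\phi+(3H+\Upsilon)\dot\phi+V_\phi=0,\label{eq:phi}\\
&T(\dot s+3Hs)=\Upsilon\dot\phi^2 ,\label{eq:s}
\end{align}
and we write $Q=\Upsilon/3H$. As in Refs.~\cite{FTR,BS}, we assume that a large baryon asymmetry was generated earlier, for instance by the Affleck--Dine mechanism \cite{AD}. We take $t_0$ to be the time at which $T=40$ MeV, with
\begin{equation}\label{eq:init}
\rho_B=1.5\times10^{-4}\ \mathrm{GeV}^4,\quad\rho_\phi\le8\times10^{-6}\ \mathrm{GeV}^4 .
\end{equation}
This corresponds to $n_B/s\simeq0.1$, counting the entropy of the nucleons. The thermal energy of the plasma, nucleons included, is below $4\times10^{-5}$ GeV$^4$. The baryon density is $0.13$ times that of nuclear matter, which lowers $\chi$ by at most about 5\% \cite{medium}. We therefore set $\nu=0.05$ in Eq.~\eqref{eq:medium}.

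We begin with the axion abundance. For $f_a=10^{18}$ GeV and $\theta_i=\pi/\sqrt3$, the plasma, the inflaton and the axion contribute at most $0.156$, $0.031$ and $0.188$ to $h^2-X$ at $t_0$. Conditions \eqref{eq:cond} then hold with $y_0=0.375$.

For $f_a=M_P$ and $\theta_i=1$, the three contributions are $0.923$, $0.185$ and $0.364$. The two scalars never exceed $0.55$ together, so $P\ge-0.55$. Suppose that $h^2-X$ exceeded $0.62$ at $h=1$, so that $X<0.38$. The initial thermal energy, whose pressure exceeds a quarter of its density, would by then have fallen below $0.923\,(0.38/3.46)^{5/4}<0.06$. Any further heat comes out of $\rho_\phi$, so we would have $h^2-X<0.61$, a contradiction. Hence $y_0=0.62$ is admissible.

\begin{table}
\caption{Inputs to Eq.~\eqref{eq:upper} and the resulting bounds on $R=\Omega_a/\Omega_B$, to be compared with the observed ratio $5.4$.}\label{tab:axion}
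\begin{ruledtabular}
\begin{tabular}{lcc}
$f_a$ & $10^{18}$ GeV & $M_P$\\
$\theta_i$ & $\pi/\sqrt3$ & $1$\\
\hline
$w_i$ & 2.962 & 0.971\\
$k$ & 0.900 & 0.971\\
$d$ & 0.120 & 0.0303\\
$b$ & 0.0633 & 0.375\\
$X_0$ & 0.584 & 3.46\\
$h_0^2$ & 0.959 & 4.94\\
$y_0$ & 0.375 & 0.62\\
$\lambda$ & 0.206 & 0.084\\
\hline
Bound \eqref{eq:upper} & 3.1 & 4.0\\
Including Eq.~\eqref{eq:medium} & 3.6 & 4.2
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab:axion} shows that $R<5.4$ in both cases. This conclusion uses neither the form of $\Upsilon$ nor the slow-roll approximation. It remains to show that the inflaton produces enough entropy, and that it then disappears.

Take the largest value of $\rho_\phi$ in Eq.~\eqref{eq:init}. In slow roll $|\dot\phi|=\Lambda^3/(3H+\Upsilon)$, and heating balances expansion when
\begin{equation}\label{eq:bal}
C\equiv3H\,Ts\,\Upsilon\left(1+Q^{-1}\right)^2=\Lambda^6=1.77\times10^{-48}\ \mathrm{GeV}^6 .
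\end{equation}
For $Q>1$ the function $C$ increases with $H$, $Ts$ and $\Upsilon$. The plasma cools when $C>\Lambda^6$ and heats up when $C<\Lambda^6$, so this solution is an attractor.

The attractor is reached after a short transient. Adiabatic cooling would bring the plasma to 8 MeV about $1.5$ e-folds after $t_0$, when $\rho\lesssim2\times10^{-5}$ GeV$^4$. The heating rate there, $1.2\times10^{-28}$ GeV$^5$, already exceeds the cooling rate of radiation and nucleons, $1.1\times10^{-28}$ GeV$^5$. After $2.2$ e-folds, baryons and axions together carry at most $2\times10^{-6}$ GeV$^4$, and $n_B/s<0.1$ even without the nucleon entropy. Integrating $|dV/d\ln a|\le\Lambda^6M_P^2/(V+\rho_B)$ shows that $V$ is then still above $6\times10^{-6}$ GeV$^4$. We count the entropy produced from $V=6\times10^{-6}$ GeV$^4$ onwards, when $\rho\le8\times10^{-6}$ GeV$^4$.

\begin{table}
\caption{Ideal-gas quantities for the Standard Model plasma with nine dark photon states, in powers of GeV unless indicated.}\label{tab:bath}
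\begin{ruledtabular}
\begin{tabular}{ccccc}
$x$ & $T$ (MeV) & $10^{7}\,Ts$ & $10^{7}\rho_R$ & $10^{20}\,\Upsilon_0K_1$\\
\hline
2.8 & 14.3 & 2.68 & 2.07 & 2.04\\
3.3 & 12.1 & 1.30 & 1.00 & 1.12\\
3.8 & 10.5 & 0.70 & 0.54 & 0.63
\end{tabular}
\end{ruledtabular}
\end{table}

By monotonicity, four evaluations of $C$ from Table \ref{tab:bath} control the trajectory. In GeV units:
\begin{enumerate}
\item[(i)] At $x=2.8$ and $\rho=\rho_R$ we find $C\ge1.8\times10^{-48}$. Thus $T<14.3$ MeV throughout.
\item[(ii)] At $x=3.3$ and $\rho=2.2\times10^{-6}$ we find $C\ge1.8\times10^{-48}$. Thus $T<12.1$ MeV while $V\ge2.2\times10^{-6}$.
\item[(iii)] At $x=3.3$ and $\rho=9\times10^{-7}$, Eq.~\eqref{eq:B} gives $C\le1.6\times10^{-48}$. Thus $T>12.1$ MeV from this point until the inflaton reaches the origin. At this point $-\dot H/H^2\lesssim0.3$, so slow roll still applies.
\item[(iv)] If $\Upsilon$ were below $\Upsilon_0K_1(3.8)$, we would have $x>3.8$ and $C<1.6\times10^{-48}$ for $\rho\le8\times10^{-6}$. Thus $\Upsilon>6.2\times10^{-21}$ and $Q>3$.
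\end{enumerate}
The temperature therefore stays at $10$--$14$ MeV. Neutrinos remain in thermal contact, since $G_F^2T^5/H\gtrsim20$.

In slow roll, Eq.~\eqref{eq:s} can be written as
\begin{equation}
d\ln(sa^3)=\frac{Q}{1+Q}\,\frac{|dV|}{Ts}.
\end{equation}
Integrating only down to $V=8\times10^{-7}$ GeV$^4$, the comoving entropy grows by a factor $\Delta$ with
\begin{equation}\label{eq:Delta}
\ln\Delta\ge\frac34\left(\frac{60-22}{1.30}+\frac{22-8}{2.68}\right)>25 .
\end{equation}
The final $n_B/s$ is then below $2\times10^{-12}$. The observed value is $8.7\times10^{-11}$ \cite{Planck}, so more dilution is available than we need.

We turn to the exit. The inflaton arrives at the origin with $\rho_\phi\simeq\Lambda^6/2\Upsilon^2$. By (iii) this is at most $7\times10^{-9}$ GeV$^4$, or 7\% of $\rho_R$, so the universe is already radiation dominated. The field then oscillates in a convex potential, for which the virial theorem gives $\langle\dot\phi^2\rangle=\langle\phi V_\phi\rangle\ge\langle V\rangle$. It follows that $\langle\dot\phi^2\rangle\ge\frac23\rho_\phi$, and that $\rho_\phi$ decays at a rate of at least $\frac23\Upsilon$.

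Friction persists for a while as the plasma cools. The comoving entropy cannot decrease, so $dt\ge dx/xH$. Also $H\le H_E(3.3/x)^2$ for $x\ge3.3$, with $H_E=7.8\times10^{-23}$ GeV. Between $T=12.1$ MeV and $T=5$ MeV we therefore have
\begin{equation}
\int\Upsilon\,dt\ge\frac{\Upsilon_0}{3.3\,H_E}\left[K_0(3.3)-K_0(8)\right]\simeq38 .
\end{equation}
Even if Hubble friction is ignored, this leaves $\rho_\phi\lesssim10^{-19}$ GeV$^4$ at 5 MeV. The remnant oscillates harmonically with mass $m_\phi\sim(\Lambda^3/M)^{1/2}=5\times10^{-8}$ eV, and makes up less than $10^{-3}$ of the dark matter. The dark photons stay in equilibrium and are exponentially rare by neutrino decoupling, so BBN proceeds as usual.

Both observed densities can now be matched. Let $\rho_\phi(t_0)$ range from zero to its maximum in Eq.~\eqref{eq:init}. Let $n_B(t_0)$ range from the value in Eq.~\eqref{eq:init} down to that for which $n_B/s$ is twice the observed ratio. We have shown that $R<5.4$ along the edge of largest $n_B$. Along the opposite edge $R\gg5.4$, as in standard cosmology. The final $n_B/s$ is too large along $\rho_\phi=0$. It is too small along the edge of largest $\rho_\phi$, where lowering $n_B$ only reduces the required dilution.

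By continuity (the Poincar\'e--Miranda theorem), some point of this rectangle gives both $R=5.4$ and $n_B/s=8.7\times10^{-11}$. There the axion is the dark matter, for either column of Table \ref{tab:axion}. The total dilution is at most about $10^9$, which corresponds to no more than about seven e-folds of lukewarm inflation.

The same parameters \eqref{eq:bench} serve for smaller decay constants, with no need for $H\sim m_a$. For $f_a=10^{16}$ GeV and $\theta_i=\pi/\sqrt3$, the axion starts to oscillate long before the inflaton matters, and is overproduced by a factor of about $2\times10^5$ \cite{FTR}. An initial $n_B/s\simeq2\times10^{-5}$ is then enough.

\section{Observational consequences}\label{sec:obs}

The scenario has signatures that differ from those of Ref.~\cite{FTR}. Before discussing them, we note that black hole spin measurements have been used to disfavor $3\times10^{17}\lesssim f_a/\mathrm{GeV}\lesssim10^{19}$ through superradiance \cite{ABH}. That constraint is independent of cosmology, and our mechanism does not evade it. The mechanism covers the whole interval below it, and extends well into it.

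\subsection{Dark photons and dark radiation}

The three masses agree to about one part in $10^3$. They would appear as a single $e^+e^-$ resonance at 40 MeV, produced with strength $3\varepsilon^2=1.9\times10^{-7}$ and decaying with $c\tau=32\ \mu$m. Its lifetime is three times longer than its production rate would imply for one dark photon.

This point lies in the gap between prompt and displaced searches. The production strength is below the NA48/2 limit \cite{NA48}. FASER excludes $\varepsilon\sim10^{-5}$--$10^{-4}$ \cite{FASER}, whereas our states travel only a few metres at TeV energies and do not reach it. The NA64 visible search is sensitive to masses below about 25 MeV \cite{NA64}. A modest improvement of the prompt searches would test the benchmark.

Inflaton quanta do not thermalize, although $\Upsilon\gg H$. At frequencies of order $T$ the response of the bath is suppressed by $(\Gamma/T)^2$, so their production rate is of order $\Upsilon\Gamma^2/T^2\lesssim10^{-16}H$. The model therefore predicts no observable $\Delta N_{\rm eff}$.

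\subsection{Curvature perturbations}

Thermal noise in strongly dissipative inflation generates the spectrum \cite{GM,FTR}
\begin{equation}
\Delta_{\mathcal R}^2\simeq\left(\frac{H^2}{2\pi\dot\phi}\right)^2\frac TH\sqrt{3\pi Q}\;G(Q),
\end{equation}
where $G$ grows at most like $Q^{3c}$ for $\Upsilon\propto T^c$ \cite{GM}. In our case the prefactor of $G$ is below $10^{-56}$, while $c\simeq4$ and $Q\lesssim10^2$. We thus estimate $\Delta_{\mathcal R}^2\lesssim10^{-25}$. In contrast with Refs.~\cite{FTR,FTR2}, thermal noise produces neither black holes nor detectable gravitational waves.

The growing mode responsible for $G$ also acts on primordial perturbations that are inside the horizon when lukewarm inflation begins, with wavenumbers above roughly $10^3$ Mpc$^{-1}$. We have not computed this amplification. We expect it to be moderate, because $Q\lesssim10$ during the first e-folds, but it should be compared with the limits on CMB spectral distortions \cite{CEB}.

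On CMB scales, fluctuations of $\phi$ from a primordial inflation with Hubble rate $H_*$ modulate the dilution. They induce a matter isocurvature amplitude $3HH_*/2\pi|\dot\phi|\sim2\times10^{-6}\,(H_*/10^{12}\,\mathrm{GeV})$. This is below current limits for $H_*\lesssim10^{12}$ GeV. At Planckian $f_a$ the axion's own contribution, $H_*/\pi f_a\theta_i$, is smaller still.

\section{Conclusions}\label{sec:concl}

We have extended lukewarm inflation from GUT-scale to Planck-scale axions. At the angle $\theta_i=\pi/\sqrt3$ used in Ref.~\cite{FTR}, the decay constant for which the observed dark matter and baryon densities can be obtained rises from $10^{16}$ to $10^{18}$ GeV. For $\theta_i=1$ it reaches $M_P$. Together with Eq.~\eqref{eq:ceiling}, this places the largest $f_a\theta_i$ that dilution after baryogenesis can accommodate between $M_P$ and $3.5\,M_P$, the upper value being derived for a harmonic potential.

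The bounds \eqref{eq:upper} and \eqref{eq:lower} include the gravity of the axion and apply to other dilution mechanisms as well. The dark photon sector supplies the required entropy at $10$--$14$ MeV, with a dissipation coefficient computed in the regime where the quasi-static approximation holds. It needs no separate reheating stage.

Several questions remain open. We have assumed the initial baryon asymmetry, and have fitted two initial conditions to the two observed densities. The inflaton potential is an effective description over a range of up to $2.5\,M_P$, for which we have not given an ultraviolet completion. Finally, our results concern the homogeneous evolution, and the effect on pre-existing small-scale perturbations requires a dedicated calculation.

\begin{thebibliography}{99}
\bibitem{PQ} R.~D.~Peccei and H.~R.~Quinn, Phys. Rev. Lett. \textbf{38}, 1440 (1977); S.~Weinberg, Phys. Rev. Lett. \textbf{40}, 223 (1978); F.~Wilczek, Phys. Rev. Lett. \textbf{40}, 279 (1978).
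\bibitem{misalignment} J.~Preskill, M.~B.~Wise and F.~Wilczek, Phys. Lett. B \textbf{120}, 127 (1983); L.~F.~Abbott and P.~Sikivie, \textit{ibid.} 133; M.~Dine and W.~Fischler, \textit{ibid.} 137.
\bibitem{strongQCD} G.~Dvali, arXiv:hep-ph/9505253; G.~Dvali, S.~Fitz and L.~Komisel, arXiv:2603.28620; E.~I.~Sfakianakis, B.~Shams Es Haghi and K.~Freese, arXiv:2606.06484.
\bibitem{lowscale} P.~W.~Graham and A.~Scherlis, arXiv:1805.07362; F.~Takahashi, W.~Yin and A.~H.~Guth, arXiv:1805.08763.
\bibitem{ST} P.~J.~Steinhardt and M.~S.~Turner, Phys. Lett. B \textbf{129}, 51 (1983).
\bibitem{KMY} M.~Kawasaki, T.~Moroi and T.~Yanagida, arXiv:hep-ph/9510461.
\bibitem{DHM} H.~Davoudiasl, D.~Hooper and S.~D.~McDermott, \textit{Inflatable Dark Matter}, arXiv:1507.08660.
\bibitem{HJ} S.~Hoof and J.~Jaeckel, \textit{QCD axions and axionlike particles in a two-inflation scenario}, arXiv:1709.01090.
\bibitem{FTR} P.~B.~Ferraz, A.~Torres Manso and J.~G.~Rosa, \textit{Lukewarm inflation and the QCD axion}, arXiv:2609.19284.
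\bibitem{Berera} A.~Berera, Phys. Rev. Lett. \textbf{75}, 3218 (1995).
\bibitem{GS} A.~Ghoshal and A.~Strumia, \textit{Ohmic warm inflation}, arXiv:2611.27986.
\bibitem{WLI} M.~Bastero-Gil, A.~Berera, R.~O.~Ramos and J.~G.~Rosa, \textit{Warm Little Inflaton}, arXiv:1604.08838.
\bibitem{GdC} G.~Grilli di Cortona, E.~Hardy, J.~Pardo Vega and G.~Villadoro, arXiv:1511.02867.
\bibitem{Planck} Planck Collaboration, arXiv:1807.06209.
\bibitem{Holdom} B.~Holdom, Phys. Lett. B \textbf{166}, 196 (1986).
\bibitem{Hook} A.~Hook, arXiv:1802.10093.
\bibitem{MSW} L.~McAllister, E.~Silverstein and A.~Westphal, arXiv:0808.0706.
\bibitem{HS} A.~Hosoya and M.~Sakagami, Phys. Rev. D \textbf{29}, 2228 (1984); J.~Yokoyama and A.~Linde, arXiv:hep-ph/9809409.
\bibitem{BS} T.~Boeckel and J.~Schaffner-Bielich, \textit{A little inflation at the cosmological QCD phase transition}, arXiv:1105.0832.
\bibitem{AD} I.~Affleck and M.~Dine, Nucl. Phys. B \textbf{249}, 361 (1985).
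\bibitem{medium} T.~D.~Cohen, R.~J.~Furnstahl and D.~K.~Griegel, Phys. Rev. C \textbf{45}, 1881 (1992); A.~Hook and J.~Huang, arXiv:1708.08464.
\bibitem{ABH} A.~Arvanitaki, M.~Baryakhtar and X.~Huang, arXiv:1411.2263.
\bibitem{NA48} NA48/2 Collaboration, arXiv:1504.00607.
\bibitem{FASER} S.~Zhang and Z.~Hu (for the FASER Collaboration), arXiv:2604.16244.
\bibitem{NA64} NA64 Collaboration, arXiv:1912.11389.
\bibitem{GM} C.~Graham and I.~G.~Moss, arXiv:0905.3500.
\bibitem{FTR2} P.~B.~Ferraz, A.~Torres Manso and J.~G.~Rosa, arXiv:2609.19270.
\bibitem{CEB} J.~Chluba, A.~L.~Erickcek and I.~Ben-Dayan, arXiv:1203.2681.
\end{thebibliography}

\end{document}
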